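\documentclass[11pt]{article}
\usepackage{latexsym}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{example}{Example}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill $\Box$ \bigskip}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\xb}{\overline{\rm x}}
\newcommand{\zb}{\overline{0}}
\newcommand{\p}{{\rm p}}
\newcommand{\q}{{\rm q}}
\newcommand{\e}{{\rm e}}
\newcommand{\inter}{{\rm int}\,}
\newcommand{\clos}{{\rm clos}\,}

\title{A Short Proof of the Invariant Curve Theorem\\
for Competitive Systems in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Kulenovi\'c and Merino provides an increasing invariant curve
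through a fixed point, hyperbolic or not, of a planar competitive map, along
which orbits converge to the fixed point. We give a short, self-contained proof
that uses neither a local invariant manifold theorem nor a continuation
argument. The curve is a piece of the boundary of one explicitly defined
invariant set. The map need only be differentiable at the fixed point, and its
Jacobian there may be singular. One clause of the original statement, that
interior endpoints of the curve are periodic, is false. We give a real analytic
counterexample and prove the correct form of the clause, which agrees with the
original one for injective maps and for fixed points on the boundary.
\end{abstract}

\section{Introduction and main results}
\label{sec: Introduction}

Clark and Kulenovi\'c \cite{CK} studied the system
\begin{equation}
\label{eq: CK}
\left\{
\begin{array}{rcl}
x_{n+1} &=& \displaystyle \frac{x_n}{a+y_n} \\ \\
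y_{n+1} &=& \displaystyle \frac{y_n}{1+x_n}
\end{array}
\right.
\, , \quad n=0,1,2,\ldots, \quad x_0,\,y_0\geq 0, \quad a>1\, .
\end{equation}
Its equilibria fill the vertical semiaxis, and all of them are non-hyperbolic.
Simulations indicated that each equilibrium $(0,\overline{y})$ with
$\overline{y}>0$ attracts an increasing curve of initial points. Kulenovi\'c and
Merino \cite{KM} traced the existence of such curves to a general property of
{\it competitive} systems. These are the systems
\begin{equation}
\label{eq: system}
x_{n+1}=f(x_n,y_n), \qquad y_{n+1}=g(x_n,y_n), \qquad n=0,1,2,\ldots,
\end{equation}
with continuous right-hand sides, in which raising one variable can only raise
its own next value and can only lower that of the other. Our purpose is to give
a simpler proof of their main result, Theorem 1 of \cite{KM}.

The proof in \cite{KM} starts from the local invariant manifold theorem in
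Hartman's book \cite[p.~234]{Hartman}. It takes preimages of the local manifold,
shows that they contain a monotone graph, and prolongs this graph past any
endpoint that is not of the required kind. Lugo and Palladino \cite{LP} follow
the same plan under different strictness hypotheses on the map. For
diffeomorphisms there are earlier results of Smith \cite{Smith}.

We reverse the order of the construction. In suitable coordinates, consider the
initial points whose solutions satisfy $x_n>y_n$ for all large $n$. The boundary
of this set is invariant for trivial reasons. One first order estimate, together
with monotonicity, shows that it is an increasing curve which runs across the
whole domain and has the correct tangent at the fixed point. What remains is a
question about a continuous map of an interval.

Taking the boundary of an invariant order-monotone set is an old idea. It
underlies Hirsch's carrying simplex \cite{Hirsch} and Tak\'a\v{c}'s invariant
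order decompositions for strongly monotone systems \cite{Takac1,Takac2}. In the
plane, invariant curves are treated as boundaries of basins of attraction in
\cite{KM2,KMM}, and \cite{KMM} shows that such a boundary is tangential, at a
periodic point, to the eigenspace of the smaller characteristic value. Invariant
cones are likewise a classical tool in stable manifold theory. What we add is the
choice of the set and the estimate in Claim \ref{cl: cones}. They require no
second attractor and no strong monotonicity at the fixed point, and they treat
interior and boundary fixed points at once. No result from the papers just cited
is used in the proofs.

Terminology and notation are collected in Section \ref{sec: Competitive}.

\begin{theorem}
\label{th: curve}
Let $\xb$ be a fixed point of a competitive map $T$ on a rectangular region
$\cR\subset\mathbb{R}^2$. Assume that
$\Delta:=\cR\cap\inter(\cQ_1(\xb)\cup\cQ_3(\xb))$ is nonempty, that $T$ is
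strongly competitive on $\Delta$, and that the following conditions hold.
\begin{itemize}
\item[\rm a.] $T$ is differentiable at $\xb$.
\item[\rm b.] The eigenvalues $\lambda$, $\mu$ of $J_T(\xb)$ are real and satisfy
$|\lambda|<\min\{1,\mu\}$, and the eigenspace $E^\lambda$ of $\lambda$ is not a
coordinate axis.
\end{itemize}
Then the basin of attraction of $\xb$ contains an invariant curve $\cC$ through
$\xb$ which is tangential to $E^\lambda$ at $\xb$ and is the graph of a strictly
increasing continuous function on a nondegenerate interval. The set $\cE$ of
those endpoints of $\cC$ that lie in $\inter\cR$ is an invariant subset of
$\Delta$, so that one of the following statements is true.
\begin{itemize}
\item[\rm i.] Every point of $\cE$ is a fixed point.
\item[\rm ii.] $\cE$ is a minimal period-two orbit.
\item[\rm iii.] $\cE$ consists of two points, and $T$ maps both to the same one
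of them.
\end{itemize}
Case {\rm iii} does not occur if $\xb\in\partial\cR$. Nor does it occur if
$\lambda\neq0$ and $T$ maps no point of $\cC\setminus\{\xb\}$ to $\xb$; in that
situation $T$ fixes every point of $\cE$ if $\lambda>0$, and none if $\lambda<0$.
\end{theorem}

Theorem 1 of \cite{KM} has stronger hypotheses: it asks for a $C^1$ extension of
$T$ near $\xb$, and for $\lambda\neq0$. Its conclusions are the ones above, with
one difference. It asserts that i or ii always holds, and {\it this assertion is
false}. Example \ref{ex: counter} satisfies all the hypotheses of \cite{KM}, yet
no choice of curve satisfies i or ii. Thus case iii cannot be removed. Everything
else in the original theorem is contained in Theorem \ref{th: curve}, and the
original endpoint clause is recovered under either condition in the last two
sentences, in particular for injective maps. We note that the version in
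\cite{LP} already asserts only the invariance of $\cE$.

The criteria in Theorem 2 of \cite{KM} for the absence of interior endpoints are
not affected by the correction.

\begin{theorem}
\label{th: endpoints}
In Theorem \ref{th: curve}, each of the following conditions implies
$\cE=\emptyset$.
\begin{itemize}
\item[\rm i.] $\Delta$ contains no fixed point of $T^2$.
\item[\rm ii.] $\det J_T(\xb)>0$, $\xb\notin T(\Delta)$, and $\Delta$ contains no
fixed point of $T$.
\item[\rm iii.] $\det J_T(\xb)<0$, $\xb\notin T(\Delta)$, and $\Delta$ contains
no minimal period-two point.
\end{itemize}
\end{theorem}

The construction also yields the separation property in Theorem 4(A) of
\cite{KM}. We state it for the closure $\overline{\cC}$ of $\cC$ in $\cR$,
because an endpoint on $\partial\cR$ may belong to $\cR$ without being attracted
to $\xb$.

\begin{theorem}
\label{th: separation}
If $\cE=\emptyset$ in Theorem \ref{th: curve}, then
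$\cR\setminus\overline{\cC}$ has exactly two connected components,
$$
\cW_-=\{\q\in\cR:\q\prec\e\mbox{ for some }\e\in\overline{\cC}\},\qquad
\cW_+=\{\q\in\cR:\e\prec\q\mbox{ for some }\e\in\overline{\cC}\}.
$$
Both are invariant. Moreover, ${\rm dist}(T^n(\q),\cQ_2(\xb))\to0$ for
$\q\in\cW_-$, and ${\rm dist}(T^n(\q),\cQ_4(\xb))\to0$ for $\q\in\cW_+$.
\end{theorem}

Section \ref{sec: Competitive} fixes the definitions. Section
\ref{sec: Applications} applies the results to system (\ref{eq: CK}) and presents
the counterexample. Section \ref{sec: Proof} contains the proofs.

\section{Competitive systems and maps}
\label{sec: Competitive}

A {\it rectangular region} $\cR$ is a product of two intervals, which need not be
closed or bounded. A {\it map} on $\cR$ is a continuous function
$T=(f,g):\cR\to\cR$, and a set $\mathcal{S}$ is {\it invariant} if
$T(\mathcal{S})\subset\mathcal{S}$. The {\it basin of attraction} of a fixed
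point $\xb$ is $\{\p\in\cR:T^n(\p)\to\xb\}$. The map is {\it differentiable} at
$\xb$, with Jacobian $J_T(\xb)$, if
$T(\p)=\xb+J_T(\xb)(\p-\xb)+o(\|\p-\xb\|)$ as $\p\to\xb$ in $\cR$. We use the
maximum norm and write $\zb$ for the origin. The {\it endpoints} of the graph of
an increasing continuous function on an interval are its limit points in
$\mathbb{R}^2$ at the two ends of the interval. They need not belong to the
graph.

Let $\cQ_1(\p),\ldots,\cQ_4(\p)$ be the closed quadrants with vertex $\p$,
numbered counterclockwise from the North-East. The {\it South-East order} is
defined by $\p\preceq\q$ if $\q\in\cQ_4(\p)$. We write $\p\prec\q$ if in addition
$\p\neq\q$, and $\p\ll\q$ if $\q\in\inter\cQ_4(\p)$. Two points are
{\it comparable} if one of them is $\preceq$ the other.

The map $T$ is {\it competitive} if it preserves $\preceq$. It is {\it strongly
competitive} on the set $\Delta$ of Theorem \ref{th: curve} if $T(\p)\ll T(\q)$
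whenever $\p\prec\q$ are in $\Delta$. Equivalently, $f$ and $g$ are strictly
monotone there in each variable. In this case
\begin{equation}
\label{eq: strong}
T(\p)\ll T(\q)\quad\mbox{if $\p\prec\q$ are in $\cR$ and at least one of them is
in $\Delta$.}
\end{equation}
Indeed, $\Delta$ is open in $\cR$, so it contains a nondegenerate piece of the
segment from $\p$ to $\q$.

\section{Applications}
\label{sec: Applications}

\begin{example}
Non-hyperbolic equilibria on the boundary.
\rm
Take system (\ref{eq: CK}) on $\cR=[0,\infty)^2$, and let $\xb=(0,\overline{y})$
with $\overline{y}>0$. The map is strongly competitive on
$\Delta=(0,\infty)\times(\overline{y},\infty)$, although not on any neighborhood
of $\xb$ in $\cR$. Here $\mu=1$ and $\lambda=1/(a+\overline{y})$, and $E^\lambda$
is spanned by $(1-\lambda,\overline{y})$. Since $x_{n+1}\leq x_n/a$, there are no
periodic points in $\Delta$. By Theorems \ref{th: curve} and
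\ref{th: endpoints}, the basin of $\xb$ contains an unbounded increasing
invariant curve that starts at $\xb$, as was shown in \cite{KM}.
\end{example}

\begin{example}
\label{ex: counter}
An interior endpoint that is not periodic.
\rm
On $\cR=\mathbb{R}^2$ let
$$
T(x,y)=\bigl(\,\sin(x+y)+2(x-y)\, ,\ \sin(x+y)-2(x-y)\,\bigr).
$$
The Jacobian has diagonal entries $\cos(x+y)+2>0$ and off-diagonal entries
$\cos(x+y)-2<0$, so $T$ is strongly competitive everywhere. In the coordinates
$s=x+y$, $v=x-y$ the map is
$$
(s,v)\mapsto(2\sin s,\,4v).
$$
As $2<2\pi/3$, the function $2\sin s$ maps $[\pi/2,2]$ into $[\sqrt3,2]\subset
[\pi/2,2]$, with derivative of absolute value at most $2|\cos 2|<1$. Hence this
interval is attracted to a fixed point $s_*\in(\pi/2,2)$. So is all of $(0,\pi)$,
because $2\sin s$ maps it into $(0,2]$ and $2\sin s>s$ on $(0,\pi/2]$. The points
$s=0$ and $s=\pi$ are both sent to $0$.

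The fixed point $\xb=(s_*/2,s_*/2)$ has $\lambda=2\cos s_*\in(-1,0)$ and $\mu=4$,
and $E^\lambda$ is the diagonal. Thus all hypotheses of Theorem 1 of \cite{KM}
hold. The basin of $\xb$ lies in the diagonal, and its component through $\xb$ is
the open segment from $(0,0)$ to $(\pi/2,\pi/2)$. Both endpoints are mapped to
$(0,0)$, which is case iii of Theorem \ref{th: curve}.

No other curve does better. A curve through $\xb$ inside the basin is a
nondegenerate subsegment of this segment. If it is invariant, it extends to both
sides of $\xb$, because $\lambda<0$. Its upper endpoint therefore has
$s\in(s_*,\pi]$. The orbit of such a point converges to $\xb$ or lands on
$(0,0)$, so the point is not periodic.
\end{example}

\section{Proof of the main results}
\label{sec: Proof}

\noindent{\bf Proof of Theorem \ref{th: curve}}.
Translate so that $\xb=\zb$, and write $\cQ_i=\cQ_i(\zb)$ and $J=J_T(\zb)$. Since
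$\Delta\neq\emptyset$, both sides of $\cR$ are nondegenerate, and one-sided
difference quotients give $J_{12},J_{21}\leq0$. Let $(1,k)$ span $E^\lambda$,
where $k\neq0$. The eigenvector equations give
$$
0<\mu-\lambda=(J_{11}-\lambda)+(J_{22}-\lambda)=|J_{12}|\,k+|J_{21}|/k\, ,
$$
so $k>0$. After rescaling $y$ we may assume that $E^\lambda$ is the diagonal. Put
$$
\ell(x,y)=x-y,\qquad m(x,y)={\rm dist}((x,y),\cQ_4)=\max\{0,-x,y\}.
$$
With respect to $\preceq$, the function $\ell$ is non-decreasing and $m$ is
non-increasing. Since $\ell\circ J$ vanishes on the diagonal, it is a multiple of
$\ell$, and the factor is the other eigenvalue $\mu$. Hence, near $\zb$ in $\cR$,
\begin{equation}
\label{eq: first order}
T(u,u)=\lambda\,(u,u)+o(u),\qquad \ell(T(\q))=\mu\,\ell(\q)+o(\|\q\|).
\end{equation}

Define
$$
\cA=\{\p\in\cR:\ell(T^n(\p))>0\mbox{ for all large }n\},\qquad
\cB=\cR\setminus\cA,\qquad
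\Gamma=\cR\cap\clos\cA\cap\clos\cB .
$$
Three properties are immediate.
\begin{itemize}
\item[(P1)] $\p\in\cA$ if and only if $T(\p)\in\cA$. By continuity, $\Gamma$ is
therefore invariant.
\item[(P2)] If $\p\preceq\q$ are in $\cR$ and $\p\in\cA$, then $\q\in\cA$.
\item[(P3)] A segment with one end in $\cA$ and the other in $\cB$ meets
$\Gamma$.
\end{itemize}

\begin{claim}
\label{cl: cones}
Let $0<\varepsilon<1$. For all small $\delta>0$, the sets
$$
\cK_\pm=\{\p\in\cR:\ m(\pm\p)<\delta,\ \ \ell(\pm\p)>\varepsilon\,m(\pm\p)\}
$$
are invariant.
\end{claim}

\begin{proof}
It suffices to treat $\cK_+$, since the competitive map $\p\mapsto-T(-\p)$ on
$-\cR$ also satisfies (\ref{eq: first order}). Fix $\sigma$ with
$|\lambda|<\sigma<\min\{1,\mu\}$. By (\ref{eq: first order}), if $\delta$ is
small then every $\q\in\cR$ with $\|\q\|<2\delta$ satisfies
\begin{equation}
\label{eq: estimates}
\|T(\q)\|\leq\sigma\|\q\|\ \mbox{ if }\ \ell(\q)=0,\qquad
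\ell(T(\q))\geq\sigma\,\ell(\q)\ \mbox{ if }\
\ell(\q)\geq\tfrac{\varepsilon}{2}\|\q\| .
\end{equation}

Let $\p=(x,y)\in\cK_+$, so that $y<x$. Let $u$ be the point of $[y,x]$ nearest to
$0$, and put ${\rm d}=(u,u)$. Then ${\rm d}\preceq\p$ and $|u|=m(\p)$. Also
${\rm d}\in\cR$, because $u$ lies between $0$ and $x$ as well as between $0$ and
$y$. Hence
$$
m(T(\p))\leq m(T({\rm d}))\leq\|T({\rm d})\|\leq\sigma\,m(\p)<\delta .
$$
Along the segment from ${\rm d}$ to $\p$, the function $\ell$ rises from $0$ to
$\ell(\p)>\varepsilon|u|$. Choose $\q$ on this segment with
$\varepsilon|u|<\ell(\q)<\delta$. Then ${\rm d}\preceq\q\preceq\p$, so
$\|\q\|\leq|u|+\ell(\q)$, which is less than both $2\delta$ and
$2\ell(\q)/\varepsilon$. Therefore
$$
\ell(T(\p))\geq\ell(T(\q))\geq\sigma\,\ell(\q)>\sigma\varepsilon\,m(\p)
\geq\varepsilon\,m(T(\p)),
$$
and $T(\p)\in\cK_+$.
\end{proof}

Since $\ell>0$ on $\cK_+$ and $\ell<0$ on $\cK_-$, the claim gives
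$\cK_+\subset\cA$ and $\cK_-\subset\cB$. These sets are open in $\cR$, so they do
not meet $\Gamma$. Now $\cK_+$ contains $\cR\cap\cQ_4\setminus\{\zb\}$, and
$\cK_-$ contains $\cR\cap\cQ_2\setminus\{\zb\}$. As $m(\pm\p)\leq\|\p\|$, their
union also contains every $\p\in\cR$ with $\|\p\|<\delta$ and
$|\ell(\p)|>\varepsilon\|\p\|$. Since $\varepsilon$ is arbitrary, we conclude that
\begin{equation}
\label{eq: tangent}
\Gamma\subset\Delta\cup\{\zb\},\qquad\mbox{and}\qquad
\ell(\p)=o(\|\p\|)\ \mbox{ as $\p\to\zb$ in $\Gamma$.}
\end{equation}

\begin{claim}
\label{cl: sides}
Let $\e\in\Gamma\cup\{\zb\}$ and $\q\in\cR$. If $\e\prec\q$, then
$\q\in\cA\setminus\Gamma$. If $\q\prec\e$, then $\q\in\cB\setminus\Gamma$.
\end{claim}

\begin{proof}
Let $\e\prec\q$. If $\e=\zb$, then $\q\in\cK_+$. Otherwise $\e\in\Delta$, and by
(\ref{eq: strong}) we have $T(\e)\ll T(\q')$ for all $\q'\in\cR$ near $\q$. The
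point $T(\e)\in\Gamma$ is a limit of points of $\cA$, so (P2) gives
$T(\q')\in\cA$, and (P1) gives $\q'\in\cA$. Thus $\q\in\cA\setminus\Gamma$. The
second statement is proved in the same way.
\end{proof}

\begin{claim}
\label{cl: graph}
$\Gamma$ is the graph of a strictly increasing continuous function $\phi$ on a
nondegenerate interval $I\ni0$, with $\phi(0)=0$ and $\phi'(0)=1$. If
$(t,\phi(t))\in\inter\cR$, then $t\in\inter I$.
\end{claim}

\begin{proof}
By Claim \ref{cl: sides}, distinct points of $\Gamma$ are not comparable. So
$\Gamma$ is the graph of a strictly increasing function $\phi$ on some set $I$.
Let $t_1<t_2$ be in $I$. For $t_1<t<t_2$, Claim \ref{cl: sides} gives
$(t,\phi(t_1))\in\cA$ and $(t,\phi(t_2))\in\cB$, so $t\in I$ by (P3). For
$\phi(t_1)<s<\phi(t_2)$ it gives $(t_1,s)\in\cB$ and $(t_2,s)\in\cA$, so
$s\in\phi(I)$. Thus $I$ and $\phi(I)$ are intervals, and the monotone function
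$\phi$ is continuous.

Claim \ref{cl: sides} and (P3) also show that, for $\e\in\Gamma\cup\{\zb\}$ and
$t\neq0$,
\begin{equation}
\label{eq: crossing}
\e+(t,t)\in\cR\quad\Longrightarrow\quad
\mbox{the segment from $\e+(t,0)$ to $\e+(0,t)$ meets $\Gamma$.}
\end{equation}
Because $\Delta\neq\emptyset$, this applies to $\e=\zb$ for all small $t$ of at
least one sign. Hence $\zb$ is an accumulation point of $\Gamma$, and so belongs
to it, and (\ref{eq: tangent}) gives $\phi'(0)=1$. If $\e\in\Gamma\cap\inter\cR$,
then (\ref{eq: crossing}) applies for small $t$ of both signs, so $\Gamma$ has
points on both sides of $\e$.
\end{proof}

The rest is the usual argument for the immediate basin of an interval map. By
(P1), $T$ acts on $\Gamma$ through the continuous map $h:I\to I$,
$h(t)=f(t,\phi(t))$. Since $\phi'(0)=1$, we have $h(t)=\lambda t+o(t)$. As
$|\lambda|<1$, the set $W=\{t\in I:h^n(t)\to0\}$ contains a neighborhood of $0$
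in $I$, and is therefore open in $I$. Let $I_0$ be the component of $W$ that
contains $0$, and let $\cC$ be the graph of $\phi$ over $I_0$. The set $h(I_0)$
is a connected subset of $W$ containing $0$, so it lies in $I_0$. Thus $\cC$ is
invariant, lies in the basin of $\zb$, and is tangential to $E^\lambda$.

Let $\e\in\cE$. Since $\Gamma$ is closed in $\cR$, we have $\e=(t,\phi(t))$, where
$t$ is an end of $I_0$, and $t\in\inter I$ by Claim \ref{cl: graph}. Then
$t\notin W$, for otherwise the component $I_0$ would extend past $t$. In
particular $t\neq0$, so $\e\in\Delta$. Also $h(t)\notin W$, while
$h(t)\in\clos I_0$ by continuity. Hence $T(\e)$ is an endpoint of $\cC$. Choose
$\p\prec\e\prec\q$ in $\cR$. By (\ref{eq: strong}),
$T(\p)\ll T(\e)\ll T(\q)$, so $T(\e)\in\inter\cR$. This proves
$T(\cE)\subset\cE$. Since $\cE$ has at most two points, one of i, ii, iii holds.

If $\zb\in\partial\cR$, then $\Delta$ lies in a single quadrant. So $\zb$ is an
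endpoint of $\cC$, and $\cE$ has at most one point. Finally, suppose that
$\lambda\neq0$ and that $h$ has no zero in $I_0\setminus\{0\}$. By the
intermediate value theorem, $h(t)$ has the sign of $\lambda t$ on this set. The
same is true when $(t,\phi(t))\in\cE$, because $h(t)\neq0$ there. The two
endpoints of $\cC$ cannot lie on the same side of $\zb$. Hence $T$ fixes every
point of $\cE$ if $\lambda>0$, and none if $\lambda<0$. Either alternative
excludes iii.
\hfill $\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{th: endpoints}}.
Suppose that $\cE\neq\emptyset$. In each case of Theorem \ref{th: curve}, the set
$\cE\subset\Delta$ contains a fixed point of $T^2$, so condition i fails. Next,
$\det J_T(\xb)=\lambda\mu$ has the sign of $\lambda$, and
$\cC\setminus\{\xb\}\subset\Delta$. By the last sentence of Theorem
\ref{th: curve}, $\cE$ would consist of fixed points under condition ii, and of
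minimal period-two points under condition iii. Both are contradictions.
\hfill $\Box$
\bigskip

\noindent{\bf Proof of Theorem \ref{th: separation}}.
We keep the notation above. An end of $I_0$ interior to $I$ would give a point of
$\cE$, because $\phi$ is strictly increasing. Hence $\overline{\cC}=\Gamma$.

Every $\q\in\cR$ is comparable with a point of $\Gamma$. If $\q\notin\Delta$,
take $\zb$. If $\q\in\inter\cQ_1$, let $\e$ maximize $x+y$ on the compact part of
$\Gamma$ that lies in the closed rectangle with opposite vertices $\zb$ and $\q$.
By (\ref{eq: crossing}), $\e$ must share a coordinate with $\q$, and so is
comparable with it. The case $\q\in\inter\cQ_3$ is symmetric.

Claim \ref{cl: sides} now gives $\cW_+=\cA\setminus\Gamma=\cR\setminus\clos\cB$
and $\cW_-=\cB\setminus\Gamma=\cR\setminus\clos\cA$. These sets are nonempty and
open in $\cR$, and they partition $\cR\setminus\Gamma$. Two points of $\cW_+$ are
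joined to their least upper bound by segments in $\cW_+$, so $\cW_+$ is
connected.

Let $\q\in\cW_+$. If $\q\in\cQ_4$, its orbit stays in
$\cK_+\cap\cQ_4\subset\cW_+$. Otherwise $\e\prec\q$ for some
$\e\in\Gamma\cap\Delta$, and $T(\e)\ll T(\q)$ by (\ref{eq: strong}). Since
$T(\e)\in\overline{\cC}$, there is $\p\in\cC$ with $\p\ll T(\q)$. Hence
$T(\q)\in\cW_+$, and $m(T^{n+1}(\q))\leq m(T^n(\p))\to0$. The arguments for
$\cW_-$ are symmetric.
\hfill $\Box$

\end{document}
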